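\documentclass[12pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[colorlinks]{hyperref}

\newtheorem{Thm}{Theorem}[subsection]
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Cor}[Thm]{Corollary}
\newtheorem{Def}[Thm]{Definition}
\newtheorem{Rem}[Thm]{Remark}
\newtheorem{Eg}[Thm]{Example}
\newtheorem*{Problem*}{Problem}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\tB}{\widetilde{B}}
\newcommand{\supp}{\operatorname{\mathsf{supp}}}
\newcommand{\ini}{\operatorname{\mathsf{in}}}
\newcommand{\Aut}{\operatorname{\mathsf{Aut}}}
\newcommand{\Hom}{\operatorname{\mathsf{Hom}}}
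\newcommand{\End}{\operatorname{\mathsf{End}}}
\newcommand{\Ext}{\operatorname{\mathsf{Ext}}}

\begin{document}

\title[Isomorphisms of quantum cluster algebras]{Toric charts in quantum
cluster algebras and the isomorphism problem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We solve the isomorphism problem and the automorphism problem for the
quantum cluster algebras of acyclic type and for those whose $g$-vector
fan is dense. The parameter is transcendental and the frozen variables are
inverted. We prove that any algebra isomorphism from an arbitrary quantum
cluster algebra onto one of these is composed of mutations, a renumbering,
a change of the frozen variables and a dilation.

The proof rests on a result valid for all injective-reachable seeds: every
quantum torus obtained by localizing the algebra comes from a chamber of
the scattering diagram, and the chamber determines it. For these seeds the
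dilations have countable index in the automorphism group, and both problems
reduce to the reachability of chambers.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\subsection{Background}

A quantum cluster algebra \cite{BZ05} is built from a seed, and so are its
clusters and its distinguished bases. It is not clear from the construction
how much of this structure the abstract algebra remembers.

\begin{Problem*}[Isomorphisms and automorphisms]
When do two quantum seeds give isomorphic algebras? What are the algebra
automorphisms of a quantum cluster algebra?
\end{Problem*}

Problems of this kind have been studied for quantized algebras since the
work of Alev and Chamarie \cite{AC92}. Yakimov proved the
Andruskiewitsch--Dumas conjecture on the automorphisms of
$U_q^+(\mathfrak g)$ and the Launois--Lenagan conjecture on those of
quantum matrices \cite{Yak14}\cite{Yak13}. His rigidity theorem for quantum
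tori controls the automorphisms which are unipotent for a positive grading.
A quantum cluster algebra usually has no such grading, and its
automorphisms can move a cluster arbitrarily far. The smallest quantum
cluster algebras, with one exchangeable and one frozen vertex, are
generalized Weyl algebras, which were treated by Bavula and Jordan
\cite{BJ01}.

On the side of cluster theory, the closest results that we know are the
following.
\begin{enumerate}[(a)]
\item The maps which are \emph{assumed} to send a cluster to a cluster,
possibly up to frozen variables, are well understood,
cf.\ \cite{ASS12}\cite{CLLP19}\cite{Fra16}.
\item Blanc and Dolgachev computed the automorphism groups of the
commutative cluster algebras of rank $2$ by means of algebraic surfaces
\cite{BD15}. For a large class of commutative skew-symmetric cluster
algebras, Keel and Yu recovered the scattering diagram and the theta basis
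from the variety by counting non-archimedean curves \cite{KY23}.
\item Kashiwara, Kim, Oh and Park introduced Laurent families of simple
modules \cite{KKOP24}. Sakamoto recently proved that, in the monoidal
categorifications of acyclic type given by quantum affine algebras or
symmetric quiver Hecke algebras, all real simple modules are cluster
monomials \cite{Sak26}.
\end{enumerate}
An isomorphism of quantum cluster algebras is not known in advance to
specialize at $q=1$, nor to preserve a basis. So these results do not apply
to it.

\subsection{Results and comments}\label{sec:results}

We work over a field $K$ of characteristic $0$ containing an element
$v=q^{1/2}$ transcendental over $\Q$. A quantum seed $t_0$ gives the
quantum cluster algebra $\cA(t_0)$ and the upper one $\cU(t_0)$, with the
frozen variables inverted. By an \emph{algebra of $t_0$} we mean any
$K$-algebra $R$ such that $\cA(t_0)\subset R\subset\cU(t_0)$. The exchange
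matrix is skew-symmetrizable. The frozen part and the compatible
quantization are arbitrary. We consider two types of seeds.
\begin{enumerate}[Type (i)]
\item The seed is mutation equivalent to an acyclic seed.
\item The seed is injective-reachable and its $g$-vector fan is dense.
\end{enumerate}
Type (ii) includes the seeds of marked surfaces with non-empty boundary
\cite{Yur20}.

A \emph{chart} of $R$ is a quasi-commuting family of elements of $R$ with
linearly independent monomials, in which every element of $R$ is a Laurent
polynomial (Definition \ref{def:chart}). This notion depends only on the
algebra. Every cluster is a chart.

\begin{Thm}[Main results]\label{thm:main}
Let $R$ be an algebra of a seed $t_0$ of type (i) or (ii).
\begin{enumerate}[(I)]
\item Every chart of $R$ generates the quantum torus of a seed mutation
equivalent to $t_0$.
\item Let $R'$ be an algebra of an arbitrary quantum seed $t'$. Then every
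$K$-algebra isomorphism $R'\to R$ is the restriction of a monomial
isomorphism (Definition \ref{def:monomial}) from $t'$ to a seed mutation
equivalent to $t_0$.
\end{enumerate}
\end{Thm}

Conversely, monomial isomorphisms identify the quantum cluster algebras
and the upper ones (Lemma \ref{lem:converse}). So Theorem \ref{thm:main}
answers both questions for these types. It follows that the triangular
basis is preserved up to scalars by all automorphisms (Corollary
\ref{cor:basis}).

Most of our arguments hold for every injective-reachable seed. Such a seed
has a Donaldson--Thomas series $\Phi$, which factors as
$\Phi_p^-\Phi_p^0\Phi_p^+$ at each point $p\in\R^n$. The points where
$\Phi_p^0\neq1$ form the walls of the quantum scattering diagram. The
Chamber Theorem (Theorem \ref{thm:chamber}) says that the leading degrees
of any chart span an open cone which meets no wall. Moreover, the chart
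consists of conjugates of monomials by $\Phi_p^-$, for any $p$ in this
cone. As a result, the dilations have countable index in $\Aut R$, and $R$
has no non-zero locally nilpotent derivation (Corollary \ref{cor:rigid}).

\begin{Rem}[Outline of the proofs]
Quasi-commutation prevents cancellation between the leading terms of the
monomials of a chart. So a chart gives a piecewise linear bijection from
the weights on the initial torus to the weights on its own torus. We pull
back a straight line by this bijection. The coordinates of the resulting
path are convex functions, because the initial variables are Laurent
polynomials in the chart. This forbids the path to bend (Proposition
\ref{prop:flow}), and confines the exponents of the chart to a half-space.
The same argument in the shifted seed $t_0[1]$ gives the opposite
half-space. The two together give the factorization of $\Phi$.

We use the language of pointed elements and injective-reachable seeds of
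Qin \cite{Qin17}, who also bounds Laurent expansions by comparing a seed
with its shift. The description of walls by factorizations is due to
Kontsevich and Soibelman \cite{KS14}, cf.\ \cite{GHKK18}. Its relation with
semistable modules goes back to Reineke \cite{Rei03} and Bridgeland
\cite{Bri17}.
\end{Rem}

\begin{Rem}[What remains open]
We do not prove Theorem \ref{thm:main} for all injective-reachable seeds.
We reduce it to the statement that every open set without walls meets a
$g$-vector cone (Theorem \ref{thm:reduction}). This is the counterpart for
scattering diagrams of the reachability conjecture for cluster categories,
which is open, cf.\ \cite[Remark 5.9]{Qin20}.
\end{Rem}

\subsection{Contents}

Section \ref{sec:prelim} fixes the notation and treats the isomorphisms
which preserve a quantum torus. In Section \ref{sec:charts}, we show that
charts consist of pointed elements. Section \ref{sec:chambers} contains the
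Chamber Theorem. In Section \ref{sec:acyclic}, we determine the chambers of
an acyclic seed. The main results are deduced in Section
\ref{sec:consequences}.

\section{Preliminaries on quantum cluster algebras}\label{sec:prelim}

\subsection{Seeds and mutations}

Let $m\geq n$. A quantum seed $t$ has a skew-symmetric integral form
$\Lambda$ on $\Z^m$ and an $m\times n$ integer matrix $\tB=(b_{ij})$, whose
columns $b_1,\dots,b_n$ satisfy
\begin{equation}\label{eq:compatible}
\Lambda(b_k,h)=d_kh_k,\qquad h\in\Z^m,
\end{equation}
for some positive integers $d_k$. In particular, $\tB$ has rank $n$ and
$d_ib_{ij}=-d_jb_{ji}$ for $i,j\leq n$. The quantum torus $\cT(t)$ has the
$K$-basis $X^h$, $h\in\Z^m$, and the product
\[
X^hX^{h'}=v^{\Lambda(h,h')}X^{h+h'}.
\]
It is an Ore domain, whose units are the non-zero scalar multiples of the
$X^h$. Its skew field of fractions is denoted by $\cF$. The $X_i=X^{e_i}$
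form the cluster of $t$. Those with $i>n$ are frozen. We write $X(t)^h$,
$b_k(t)$, $\Lambda_t$ when the seed has to be specified.

For $k\leq n$, let $\tau_k$ be the automorphism of $\Z^m$ which sends $e_k$
to $-e_k+[-b_k]_+$ and fixes the other $e_i$. Here $[\ ]_+$ is the
componentwise positive part. The mutation $\mu_k$ replaces $X_k$ by
\begin{equation}\label{eq:exchange}
X_k^*=X^{\tau_ke_k}+X^{\tau_ke_k+b_k}.
\end{equation}
The new form is $\Lambda(\tau_k\,\cdot\,,\tau_k\,\cdot\,)$, and the new
columns $b_j^*$ are given by
\begin{equation}\label{eq:columns}
\tau_kb_k^*=-b_k,\qquad \tau_kb_j^*=b_j+[b_{kj}]_+b_k\quad(j\neq k).
\end{equation}
The algebra $\cA(t_0)\subset\cF$ is generated by the clusters of all seeds
mutation equivalent to $t_0$ and the inverses of the frozen variables. The
algebra $\cU(t_0)$ is the intersection of their quantum tori. By
\cite[Corollary 5.2]{BZ05}, we have $\cA(t_0)\subset\cU(t_0)$.

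Unless a seed is specified, the symbols $\cT,\Lambda,\tB,X^h$ refer to the
initial seed $t_0$.

\subsection{Pointed elements}

Put
\[
P=\{u\in\Q_{\geq0}^n\mid\tB u\in\Z^m\},\qquad y^u=X^{\tB u},\qquad
|u|=\textstyle\sum_ku_k.
\]
The monoid $P$ contains $\N^n$, and its denominators are bounded. For
$u\in P$ and $h$ in $\R^m$ or $\R^n$, put
$\langle u,h\rangle=\sum_{k\leq n}d_ku_kh_k$. For $h\in\Z^m$, we get
\begin{equation}\label{eq:commute}
\langle u,h\rangle=\Lambda(\tB u,h),\qquad
y^uX^h=v^{2\langle u,h\rangle}X^hy^u.
\end{equation}

\begin{Def}[Pointed element]
An element of $\cT$ is pointed of degree $h$ if it has the form
$X^h(1+\sum_{0\neq u\in P}c_uy^u)$. The $u$ with $c_u\neq0$ are called its
$y$-exponents.
\end{Def}

This is the notion of \cite{Qin17}, except that we allow $P$ in place of
$\N^n$. All quantum cluster variables are pointed
\cite{Tra11}\cite{GHKK18}. The first $n$ coordinates of the degree form the
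$g$-vector.

\begin{Def}[Injective-reachable, \cite{Qin17}]
The seed $t_0$ is injective-reachable if it is mutation equivalent to a
seed $t_0[1]$ whose exchangeable variables have the $g$-vectors
$-e_1,\dots,-e_n$.
\end{Def}

\subsection{Monomial isomorphisms}

\begin{Def}[Monomial isomorphism]\label{def:monomial}
Let $t',t$ be quantum seeds with the same $m$ and $n$. A monomial
isomorphism from $t'$ to $t$ is a map $\cT(t')\to\cT(t)$ of the form
\[
X(t')^a\mapsto\chi(a)X(t)^{g(a)},\qquad
g\in GL_m(\Z),\quad\chi\in\Hom(\Z^m,K^\times),
\]
such that $\Lambda_{t'}(a,a')=\Lambda_t(ga,ga')$ and, after a renumbering
of the exchangeable vertices,
\[
g(a)_k=a_k,\qquad g(b_k(t'))=b_k(t),\qquad\chi(b_k(t'))=1\qquad(k\leq n).
\]
It is called a dilation if $t'=t$ and $g$ is the identity.
\end{Def}

When $\chi=1$, these are quantum versions of the quasi-isomorphisms of
\cite{Fra16}.

\begin{Lem}\label{lem:converse}
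A monomial isomorphism from $t'$ to $t$ induces isomorphisms
$\cA(t')\simeq\cA(t)$ and $\cU(t')\simeq\cU(t)$.
\end{Lem}
\begin{proof}
The two seeds have the same principal part $(b_{ij})_{i,j\leq n}$. By
\eqref{eq:exchange}, the map sends $X_k^*(t')$ to the product of
$X_k^*(t)$, a scalar and a frozen Laurent monomial. So its extension to the
skew fields maps $\cT(\mu_kt')$ onto $\cT(\mu_kt)$. The new data are
$\tau_k(t)^{-1}g\,\tau_k(t')$ and $\chi\circ\tau_k(t')$, which satisfy
Definition \ref{def:monomial} by \eqref{eq:columns}. We conclude by
induction on the number of mutations.
\end{proof}

The next lemma is close to the commutative result of \cite{CLLP19}.

\begin{Lem}[Recognition]\label{lem:recognition}
Let $R',R$ be algebras of the seeds $t',t$. Assume that an isomorphism
$\varphi:R'\to R$ extends to an isomorphism $\cT(t')\to\cT(t)$. Then this
extension is a monomial isomorphism.
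\end{Lem}
\begin{proof}
We write $X^h$ for $X(t)^h$ in this proof. Let $\cT_k(t)$ be the span of
the $X^h$ with $h_k=0$. The tori $\cT(t)$ and $\cT(\mu_kt)$ are graded
subrings of the skew Laurent polynomial ring in $X_k$ over the skew field
of $\cT_k(t)$, and $X_k^*$ has degree $-1$. Therefore, for $j\geq0$,
\begin{equation}\label{eq:component}
\text{the component of degree $-j$ of any $f\in R$ lies in }
\cT_k(t)(X_k^*)^j.
\end{equation}
As $X_k^*$ is not a unit of $\cT(t)$, it follows that $X^h\in R$ if and
only if $h\in\N^n\times\Z^{m-n}$. The same holds for $t'$.

Since $\varphi$ preserves units, we have
$\varphi(X(t')^a)=\chi(a)X^{g(a)}$ for an isomorphism of lattices $g$.
The commutation relations show that $g$ preserves the forms. Hence $\chi$
is a character. Moreover, $g$ identifies the two monoids of exponents found
above. So the numbers of exchangeable vertices agree, and $g(a)_k=a_k$ for
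$k\leq n$ after a renumbering.

Now $\varphi$ maps $\cT_k(t')$ onto $\cT_k(t)$ and preserves the $k$-th
grading. By \eqref{eq:component}, we have $\varphi(X_k^*(t'))=fX_k^*$ and
$X_k^*=f'\varphi(X_k^*(t'))$ with $f,f'\in\cT_k(t)$. Thus $f$ is a unit. By
\eqref{eq:compatible} and \eqref{eq:exchange}, we get
\[
\varphi(X_k^*(t'))=c\,(X^h+X^{h+b_k(t)})
\]
for some $c\in K^\times$ and $h\in\Z^m$. Hence $\chi(b_k(t'))=1$ and
$g(b_k(t'))=\pm b_k(t)$. The sign is $+$ by \eqref{eq:compatible}, because
$d_k>0$ for both seeds.
\end{proof}

\section{Charts and leading degrees}\label{sec:charts}

\subsection{Charts}

\begin{Def}[Chart]\label{def:chart}
A chart of a $K$-algebra $R$ is a family $Y=(Y_1,\dots,Y_r)$ in $R$ such
that
\begin{enumerate}[(1)]
\item $Y_iY_j\in K^\times Y_jY_i$ for all $i,j$;
\item the monomials $Y_1^{a_1}\cdots Y_r^{a_r}$, $a\in\N^r$, are linearly
independent;
\item for any $f\in R$, there is such a monomial $M$ for which $Mf$ lies in
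their span.
\end{enumerate}
\end{Def}

We shall need two embeddings of our algebra in $\cT$. The following
definition covers both.

\begin{Def}[Admissible subalgebra]
Let $\epsilon=\pm1$. A subalgebra $R\subset\cT$ is $\epsilon$-admissible if
it contains $X_k^\epsilon$ for $k\leq n$ and $X_j^{\pm1}$ for $j>n$.
\end{Def}

Every algebra of $t_0$ is $1$-admissible. For the rest of this subsection,
let $Y$ be a chart of an $\epsilon$-admissible algebra $R$.

Choose a total order on the group $\Z^m$. Taking the largest exponent is
multiplicative on $\cT\setminus\{0\}$, and extends to a valuation
$\cF^\times\to\Z^m$. Let $\ell:\Z^r\to\Z^m$ be the linear map which sends
$e_i$ to the largest exponent of $Y_i$. We call it a \emph{leading map}.
Comparing leading terms, we find
\begin{equation}\label{eq:form}
Y_iY_j=v^{2\Lambda_Y(e_i,e_j)}Y_jY_i,\qquad
\Lambda_Y(a,a')=\Lambda(\ell a,\ell a').
\end{equation}
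So the form $\Lambda_Y$ is independent of the order. We normalize the
Laurent monomials $Y^a\in\cF$ by powers of $v$, in such a way that
$Y^{e_i}=Y_i$ and $Y^aY^{a'}=v^{\Lambda_Y(a,a')}Y^{a+a'}$. They form a
basis of a quantum torus $\cT_Y$, with $R\subset\cT_Y\subset\cF$.

\begin{Lem}[Leading maps]\label{lem:leading}
Every leading map is an isomorphism. In particular, $r=m$.
\end{Lem}
\begin{proof}
Suppose that $\ell(a)=0$. By \eqref{eq:form}, $Y^a$ commutes with $\cT_Y$,
so it is central in $\cF$. Therefore
$J=\{f\in\cT\mid Y^af\in\cT\}$ is a non-zero two-sided ideal. Take a
non-zero $f\in J$ with the least number of terms. Multiplying by a
monomial, we can assume that it has a non-zero constant term. The elements
$X_ifX_i^{-1}-f$ of $J$ have fewer terms, so they vanish. Thus $f$ and
$f'=Y^af$ are central in $\cT$.

The centre of $\cT$ is spanned by the $X^h$ with $h\in\ker\Lambda$. By
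\eqref{eq:compatible}, they involve only frozen variables. So they are
units of $R$, hence of $\cT_Y$. We can thus write $X^h\in K^\times
Y^{a(h)}$, where $a(h)$ is linear in $h$ and $\ell(a(h))=h$. Comparing the
two sides of $f'=Y^af$ in $\cT_Y$, we get $a=a(h)$ for some
$h\in\ker\Lambda$. Then $h=\ell(a)=0$, so $a=0$.

Since $\ell$ is injective, the largest exponent of a non-zero element of
$\cT_Y$ lies in the image of $\ell$. Applying this to the $X_k^\epsilon$
and to the frozen variables, we see that $\ell$ is surjective.
\end{proof}

A \emph{weight} is a linear form $\nu$ on $\R^m$. For $0\neq f\in\cT$, let
$\deg_\nu f$ be the maximum of $\nu$ on the set $\supp f$ of exponents of
$f$. Let $\ini_\nu f\in\cT$ be the sum of the terms where it is attained.
The map $\ini_\nu$ is multiplicative. We define the weight $\pi(\nu)$ by
\[
\pi(\nu)(e_i)=\deg_\nu Y_i.
\]

\begin{Lem}[No cancellation]\label{lem:cancellation}
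Fix a weight $\nu$ and put $Z_i=\ini_\nu Y_i$.
\begin{enumerate}[(i)]
\item The Laurent monomials in the $Z_i$ form a basis of a quantum torus
$\cT_Z\subset\cF$.
\item For any non-zero $f=\sum_ac_aY^a$ in $R$, we have
$\ini_\nu f\in\cT_Z$ and
\begin{equation}\label{eq:max}
\deg_\nu f=\max\{\pi(\nu)(a)\mid c_a\neq0\}.
\end{equation}
\item The map $\pi$ is a bijection from the space of weights to itself.
\end{enumerate}
\end{Lem}
\begin{proof}
(i) The $Z_i$ satisfy the relations \eqref{eq:form}. Choose a total order
which refines the comparison by $\nu$. Then $Z_i$ and $Y_i$ have the same
largest exponent. By Lemma \ref{lem:leading}, the $Z^a$ have distinct
largest exponents, so they are linearly independent.

(ii) Multiplying $f$ by a monomial in $Y$, we can assume that all $a$ with
$c_a\neq0$ lie in $\N^m$. Then $\deg_\nu Y^a=\pi(\nu)(a)$ and
$\ini_\nu Y^a=Z^a$. By (i), the terms of top degree do not cancel.

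(iii) Apply \eqref{eq:max} to the $X_k^\epsilon$ and to the frozen
variables. We see that $\pi(\nu)$ determines $\nu$. So $\pi$ is continuous
and injective. By invariance of domain, its image contains a neighbourhood
of $0$. Since $\pi$ is positively homogeneous, it is surjective.
\end{proof}

\subsection{Charts are pointed}

Consider the non-empty open convex cone of weights
\[
C=\{\nu\mid\nu(b_k)<0\text{ for all }k\leq n\}.
\]
If $f$ is pointed of degree $h$ and $\nu\in C$, then $\ini_\nu f=X^h$.

\begin{Prop}[Pointedness]\label{prop:pointed}
Let $R$ be an algebra of an injective-reachable seed $t_0$. Then every
member of a chart $Y$ of $R$ is a scalar multiple of a pointed element.
\end{Prop}
\begin{proof}
Let $\nu\in C$. The degrees of the variables of $t_0$ and $t_0[1]$ and of
the inverses of the frozen variables generate $\Z^m$ as a monoid. So every
$X^h$ equals $\ini_\nu f$ for some $f\in R$. By Lemma
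\ref{lem:cancellation}(ii), both $X^h$ and $X^{-h}$ lie in $\cT_Z$. Hence
$X^h\in K^\times Z^a$ for some $a$. We have $\ell(a)=h$, where $\ell$ is
the leading map of an order refining $\nu$. Taking $h=\ell(e_i)$, we
conclude that $Z_i$ has only one term.

Thus every $\nu\in C$ attains its maximum on $\supp Y_i$ at a single point.
This point is a locally constant function of $\nu$, hence a constant $g_i$.
For any $h\in\supp Y_i$, we have $\nu(h-g_i)\leq0$ for all $\nu\in C$. By
duality of cones, $h-g_i$ is a non-negative combination of the $b_k$. So it
lies in $\tB P$.
\end{proof}

A chart consisting of pointed elements is called a \emph{pointed chart}.
Its \emph{degree map} $g_Y$ sends $e_i$ to the degree of $Y_i$. It is the
leading map of any order refining a weight in $C$, so $g_Y\in GL_m(\Z)$.

\begin{Def}[Cone of a chart]
The cone $\sigma_Y\subset\R^n$ of a pointed chart $Y$ is the projection of
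$g_Y(\R_{>0}^m)$ to the first $n$ coordinates.
\end{Def}

It is open and convex. When $Y$ is the cluster of a seed $t$, it is the
interior $\sigma_t$ of the $g$-vector cone of $t$.

\section{Chambers}\label{sec:chambers}

\subsection{Conjugating series}

Let $G$ be the group of formal series $1+\sum_{0\neq u\in P}c_uy^u$. Let
$\widehat\cT\supset\cT$ be the algebra of finite sums of elements
$X^h\sum_{u\in P}c_uy^u$. Pointed elements are invertible in $\widehat\cT$.
So, for a pointed chart $Y$ of $R$, the inclusion $R\subset\widehat\cT$
extends to $\cT_Y$. This extension is injective, because the $Y^a$ have
distinct degrees.

\begin{Lem}[Conjugating series]\label{lem:conjugate}
Let $Y$ be a pointed chart of an $\epsilon$-admissible algebra. There is a
unique $\Psi_Y\in G$ such that
\[
Y^a=\Psi_YX^{g_Y(a)}\Psi_Y^{-1},\qquad a\in\Z^m.
\]
It is supported on the monoid $S$ generated by the $y$-exponents of the
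$Y_i$.
\end{Lem}
\begin{proof}
For $h\in\Z^m$, write
$Y^{g_Y^{-1}(h)}=X^h(1+\sum_{0\neq u\in S}c_u(h)y^u)$. By \eqref{eq:form},
these elements multiply like the $X^h$. Suppose that $c_u=0$ whenever
$|u|<l$, and let $|u|=l$. By \eqref{eq:commute},
\[
c_u(h+h')=v^{2\langle u,h'\rangle}c_u(h)+c_u(h').
\]
The left side is symmetric in $h,h'$, and $\langle u,\cdot\rangle\neq0$. It
follows that $c_u(h)=\gamma_u(v^{2\langle u,h\rangle}-1)$ for some
$\gamma_u\in K$. This is also the coefficient of $X^hy^u$ in
$\Gamma X^h\Gamma^{-1}$, where $\Gamma=1+\sum_{|u|=l}\gamma_uy^u$. So
conjugation by $\Gamma^{-1}$ removes the terms with $|u|=l$, and the
remaining terms are still supported on $S$. We repeat this step for the
successive values of $|u|$. The product of the $\Gamma$ converges to the
required series.

By \eqref{eq:commute}, only the element $1$ of $G$ commutes with all $X^h$.
This gives the uniqueness.
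\end{proof}

For $p\in\R^n$, let $G_p^-$, $G_p^0$, $G_p^+$ be the subgroups of the
series whose non-constant terms satisfy $\langle u,p\rangle<0$,
$\langle u,p\rangle=0$, $\langle u,p\rangle>0$ respectively. Every
$\Gamma\in G$ has a unique factorization
\begin{equation}\label{eq:factor}
\Gamma=\Gamma_p^-\,\Gamma_p^0\,\Gamma_p^+\in G_p^-\,G_p^0\,G_p^+.
\end{equation}
Indeed, the coefficient of $y^u$ in the product is the sum of its
coefficient in exactly one factor and of terms involving smaller values of
$|u|$. This recursion also shows that the coefficients of the factors are
polynomials over $\Z[v^{\pm1}]$ in those of $\Gamma$.

\subsection{The tropical flow}

The following proposition is the main step of the paper.

\begin{Prop}[Half-space property]\label{prop:flow}
Let $Y$ be a pointed chart of an $\epsilon$-admissible algebra $R$, and
$p\in\sigma_Y$. Then $\epsilon\langle u,p\rangle<0$ for every $y$-exponent
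$u$ of every $Y_i$. Consequently, $\Psi_Y\in G_p^-$ if $\epsilon=1$, and
$\Psi_Y\in G_p^+$ if $\epsilon=-1$.
\end{Prop}
\begin{proof}
Write $g=g_Y$ and fix $a\in\Z_{>0}^m$.

(i) We construct a path in the space of weights. Consider the common
refinement of the normal fans of the Newton polytopes of the $Y_i$. On each
maximal cone, we have $\pi(\nu)=\nu\circ\ell$ for a leading map $\ell$. On
$C$, we have $\ell=g$. The images under $\pi$ of the non-maximal cones lie
in finitely many hyperplanes. Choose $\nu_0\in C$ such that $\pi(\nu_0)$
lies on none of them. By Lemma \ref{lem:cancellation}(iii), we can define
$\nu_s$, for $s\in\R$, by
\[
\pi(\nu_s)=\pi(\nu_0)+s\,\epsilon\,\Lambda_Y(\,\cdot\,,a).
\]
The right side is affine in $s$. For every $1\leq i\leq m$, the element
$X_i^\epsilon$ lies in $R$. So, by \eqref{eq:max}, the function
\begin{equation}\label{eq:convex}
s\mapsto\nu_s(\epsilon e_i)=\deg_{\nu_s}X_i^\epsilon
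\end{equation}
is convex and piecewise linear. In particular, the path $\nu_s$ is
continuous.

(ii) We compute its velocity. For all but finitely many $s$, the weight
$\nu_s$ lies in the interior of a maximal cone. Denote the corresponding
leading map by $\ell_s$. By \eqref{eq:form} and Lemma \ref{lem:leading},
\[
\frac{d\nu_s}{ds}=\epsilon\,\Lambda(\,\cdot\,,\ell_s(a)).
\]
Since $Y_i$ is pointed, $\ell_s(e_i)=g(e_i)+\tB u^{(i)}(s)$ with
$u^{(i)}(s)\in P$. Hence $\ell_s(a)=g(a)+\tB u(s)$, where
$u(s)=\sum_ia_iu^{(i)}(s)$. For $k\leq n$, equation \eqref{eq:compatible}
shows that the slope of the $k$-th function \eqref{eq:convex} is
\[
\Lambda(e_k,\ell_s(a))=\Lambda(e_k,g(a))-d_k\,u_k(s).
\]

(iii) We show that the path does not bend for $s\geq0$. By convexity,
$u_k(s)$ is non-increasing in $s$. It is non-negative and vanishes at
$s=0$. So $u(s)=0$ for $s\geq0$. As all $a_i$ are positive, this gives
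$\ell_s=g$ and
\[
\nu_s=\nu_0+s\,\epsilon\,\Lambda(\,\cdot\,,g(a)),\qquad s\geq0.
\]

(iv) Let $u$ be a $y$-exponent of $Y_i$. By (iii), $\nu_s$ attains its
maximum on $\supp Y_i$ at $g(e_i)$ for $s\geq0$. So
\[
0\geq\nu_s(\tB u)=\nu_0(\tB u)+s\,\epsilon\,\langle u,g(a)\rangle.
\]
Letting $s$ tend to infinity, we obtain
$\epsilon\langle u,g(a)\rangle\leq0$. This holds for all $a\in\Z_{>0}^m$.
So the non-zero linear form $\epsilon\langle u,\cdot\rangle$ is
non-positive on the open set $\sigma_Y$, hence negative on it. The last
claim follows from Lemma \ref{lem:conjugate}.
\end{proof}

\subsection{The Chamber Theorem}

Assume that $t_0$ is injective-reachable. We denote the conjugating series
of the cluster of a seed $t$ by $\Psi_t$.

\begin{Def}[Regular point]
The Donaldson--Thomas series of $t_0$ is $\Phi=\Psi_{t_0[1]}$. A point
$p\in\R^n$ is regular if $\Phi_p^0=1$ in \eqref{eq:factor}.
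\end{Def}

\begin{Thm}[Chamber Theorem]\label{thm:chamber}
Let $R$ be an algebra of an injective-reachable seed $t_0$. Let $Y$ be a
chart of $R$, rescaled to be pointed.
\begin{enumerate}[(i)]
\item Every $p\in\sigma_Y$ is regular, and $\Psi_Y=\Phi_p^-$. In
particular, $Y$ is determined by its degree map.
\item If $Y'$ is a pointed chart of $R$ such that
$\sigma_Y\cap\sigma_{Y'}\neq\emptyset$, then $\cT_Y=\cT_{Y'}$.
\end{enumerate}
\end{Thm}
\begin{proof}
The rescaling is possible by Proposition \ref{prop:pointed}.

(i) The algebra $R$ is $1$-admissible, so $\Psi_Y\in G_p^-$ by Proposition
\ref{prop:flow}.

Next, consider $\widetilde R=\Phi^{-1}R\,\Phi\subset\widehat\cT$. The
elements of $R$ are Laurent polynomials in the cluster of $t_0[1]$, and
conjugation by $\Phi^{-1}$ turns this cluster into monomials. So
$\widetilde R\subset\cT$. The frozen variables commute with $\Phi$. The
exchangeable variables of $t_0[1]$ become the $X_k^{-1}$, up to frozen
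factors. Hence $\widetilde R$ is $(-1)$-admissible.

The $\Phi^{-1}Y_i\Phi$ form a pointed chart of $\widetilde R$. Its degree
map is $g_Y$ and its conjugating series is $\Phi^{-1}\Psi_Y$. By
Proposition \ref{prop:flow}, this series lies in $G_p^+$. Therefore
\[
\Phi=\Psi_Y\cdot1\cdot(\Phi^{-1}\Psi_Y)^{-1}
\]
is the factorization \eqref{eq:factor} of $\Phi$ at $p$.

(ii) By (i), we have $\Psi_Y=\Psi_{Y'}$. So $Y_i$ equals a Laurent monomial
in $Y'$ inside $\widehat\cT$. Both elements lie in $\cT_{Y'}$, which embeds
in $\widehat\cT$. Thus they are equal in $\cF$, and
$\cT_Y\subset\cT_{Y'}$. The other inclusion follows by symmetry.
\end{proof}

\section{Chambers of acyclic seeds}\label{sec:acyclic}

In this section, $t_0$ is acyclic. We number its exchangeable vertices so
that $b_{ij}\leq0$ for $i<j\leq n$.

\subsection{The Donaldson--Thomas series}

We recall the expression of mutations by quantum dilogarithms \cite{FG09},
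with a proof in our conventions. Put
\[
E_k(z)=\sum_{j\geq0}\frac{v^{d_kj^2}z^j}{\prod_{i=1}^j(1-v^{2d_ki})},
\qquad E_k=E_k(y^{e_k})\in G.
\]
We have $E_k(z)=(1+v^{d_k}z)E_k(v^{2d_k}z)$. Together with
\eqref{eq:commute}, this gives
\begin{equation}\label{eq:dilog}
E_kX^hE_k^{-1}=
\begin{cases}
X^h&\text{if }h_k=0,\\
X^h+X^{h+b_k}&\text{if }h_k=-1.
\end{cases}
\end{equation}

\begin{Lem}\label{lem:acyclicDT}
The seed $t_0$ is injective-reachable, and $\Phi=E_1E_2\cdots E_n$.
\end{Lem}
\begin{proof}
Let $t_k=\mu_k\cdots\mu_1t_0$, and let $g_k$ be its degree map. We show by
induction that $\Psi_{t_k}=E_1\cdots E_k$, and that $g_k(b_j(t_k))$ equals
$-b_j$ for $j\leq k$ and $b_j$ for $j>k$.

Assume this for $t=t_{k-1}$ and $g=g_{k-1}$. As $g$ preserves the forms and
$g(b_k(t))=b_k$, we have $g(h)_k=h_k$ by \eqref{eq:compatible}. Put
$h=\tau_k(t)e_k$. By \eqref{eq:exchange} and \eqref{eq:dilog}, the new
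variable is
\[
\Psi_t\,(X^{g(h)}+X^{g(h)+b_k})\,\Psi_t^{-1}
=\Psi_tE_k\,X^{g(h)}\,(\Psi_tE_k)^{-1}.
\]
Moreover, $E_k$ commutes with $X^{g(e_i)}$ for $i\neq k$. So
$\Psi_{t_k}=\Psi_tE_k$ and $g_k=g\circ\tau_k(t)$. The previous mutations
were made at sinks or sources of the principal part, so $b_{kj}(t)\leq0$
for all $j\leq n$. Now \eqref{eq:columns} gives the claim about the
columns.

For $k=n$, equation \eqref{eq:compatible} yields $g_n(h)_j=-h_j$ for all
$j\leq n$. So we can take $t_0[1]=t_n$.
\end{proof}

\subsection{Semistable modules}

Let $H$ be the tensor algebra of a species over the field $\F_4$, with
simple modules $S_1,\dots,S_n$ such that $\End S_i=\F_{4^{d_i}}$ and
\[
\dim_{\F_4}\Ext^1(S_i,S_j)=[-d_ib_{ij}]_+.
\]
Such a species exists, because $d_ib_{ij}$ is divisible by $d_i$ and $d_j$.
The algebra $H$ is finite dimensional and hereditary. Its Euler form
$\kappa=\dim_{\F_4}\Hom-\dim_{\F_4}\Ext^1$ satisfies
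\begin{equation}\label{eq:euler}
\kappa(u,w)-\kappa(w,u)=\Lambda(\tB u,\tB w).
\end{equation}

For $p\in\R^n$ and a finite dimensional module $M$ of class $[M]\in\N^n$,
put $p(M)=\langle[M],p\rangle$. We use three classes of modules.
\begin{itemize}
\item $\cM_p^+$: the function $p$ is positive on all non-zero quotients.
\item $\cM_p^-$: the function $p$ is negative on all non-zero submodules.
\item $\cM_p^0$: the module is semistable, that is, $p$ vanishes on it and
is non-positive on its submodules.
\end{itemize}
Every module $M$ has a unique filtration $M_1\subset M_2\subset M$ with
$M_1\in\cM_p^+$, $M_2/M_1\in\cM_p^0$ and $M/M_2\in\cM_p^-$. A
\emph{chamber of $H$} is a connected component of the interior of
$\{p\mid\cM_p^0=0\}$. We need two known theorems.

\begin{Thm}[{\cite[Theorems 2.17 and 3.17]{Asa21}}]\label{thm:asai}
The chambers of a finite dimensional algebra are the open simplicial cones
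spanned by the classes of the indecomposable summands of the basic
$2$-term silting complexes. The classes $\cM_p^\pm$ are constant on each
chamber.
\end{Thm}

For a hereditary algebra, these complexes correspond to the basic support
tilting modules, compatibly with mutations \cite{AIR14}.

\begin{Thm}[\cite{Hub11}]\label{thm:hubery}
Any two basic support tilting modules over a hereditary artin algebra are
related by a sequence of mutations. Thus any two chambers of $H$ are joined
by a sequence of chambers in which consecutive members share a facet.
\end{Thm}

\begin{Prop}[Acyclic chambers]\label{prop:acyclic}
Every non-empty open set of regular points meets the cone $\sigma_t$ of a
seed $t$ mutation equivalent to $t_0$.
\end{Prop}
\begin{proof}
(i) We interpret the factors of $\Phi$ by counting modules, as in
\cite{Rei03}. The coefficients of $\Phi$ and of its factors lie in the ring
$\Z[v^{\pm1},(1-v^{2j})^{-1}]_{j\geq1}$. Since $v$ is transcendental, we
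can specialize it to $1/2$. For a class of modules $\cM$, define the
following sum over isomorphism classes in the specialized algebra:
\[
A(\cM)=\sum_{M\in\cM}\frac{2^{\kappa([M],[M])}}{|\Aut M|}\,y^{[M]}.
\]
Let $F^L_{MN}$ be the number of submodules of $L$ which are isomorphic to
$N$ and have quotient isomorphic to $M$. Riedtmann's formula \cite{Rie94}
gives
\[
\sum_L\frac{F^L_{MN}}{|\Aut L|}
=\frac{4^{-\kappa([M],[N])}}{|\Aut M|\,|\Aut N|}.
\]
By \eqref{eq:euler}, we have $y^uy^w=2^{\kappa(w,u)-\kappa(u,w)}y^{u+w}$.
Therefore
\[
A(\cM)A(\cN)=\sum_L\Big(\sum_{M\in\cM,\,N\in\cN}F^L_{MN}\Big)
\frac{2^{\kappa([L],[L])}}{|\Aut L|}\,y^{[L]}.
\]
The direct sums of copies of $S_k$ give the series $E_k$. Every module has
a unique filtration whose layers, from the top, are such sums for
$k=1,\dots,n$. So $\Phi$ specializes to $A(\mathsf{mod}\,H)$, by Lemma
\ref{lem:acyclicDT}. The filtration attached to $p$ gives
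\[
A(\mathsf{mod}\,H)=A(\cM_p^-)\,A(\cM_p^0)\,A(\cM_p^+).
\]
By the uniqueness in \eqref{eq:factor}, these three factors are the
specializations of $\Phi_p^-,\Phi_p^0,\Phi_p^+$. Each module contributes a
positive coefficient. So $\cM_p^0=0$ when $p$ is regular. Hence every
connected open set of regular points lies in a chamber of $H$. By Theorem
\ref{thm:chamber}, this applies to each $\sigma_t$.

(ii) We show that $\sigma_t$ is a whole chamber. Let $t'=\mu_kt$. Then
$\Psi_{t'}^{-1}X_k(t')\Psi_{t'}$ is a monomial, whereas
$\Psi_t^{-1}X_k(t')\Psi_t$ is a sum of two distinct monomials with
coefficients $1$. So $\Psi_t$ and $\Psi_{t'}$ have different
specializations. By Theorem \ref{thm:chamber}(i), these specializations are
the series $A(\cM_p^-)$ for $p$ in $\sigma_t$ and in $\sigma_{t'}$
respectively. By Theorem \ref{thm:asai}, the two cones lie in different
chambers.

They are simplicial cones with a common facet, so they lie on opposite
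sides of it. If the chamber containing $\sigma_t$ were larger than
$\sigma_t$, it would contain a point in the relative interior of some
facet. It would then meet some $\sigma_{\mu_kt}$, which is impossible.

(iii) By (ii), the chambers which share a facet with $\sigma_t$ are the
$\sigma_{\mu_kt}$. By Theorem \ref{thm:hubery}, every chamber of $H$ is
some $\sigma_t$. The claim now follows from (i).
\end{proof}

\section{Isomorphisms and automorphisms}\label{sec:consequences}

\subsection{Proof of the main results}

\begin{Thm}[Reduction to chambers]\label{thm:reduction}
Let $t_0$ be injective-reachable. Assume that every non-empty open set of
regular points meets the cone $\sigma_t$ of a seed $t$ mutation equivalent
to $t_0$. Then the statements (I) and (II) of Theorem \ref{thm:main} hold
for every algebra $R$ of $t_0$.
\end{Thm}
\begin{proof}
(I) Let $Y$ be a chart, rescaled to be pointed. By Theorem
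\ref{thm:chamber}(i), the open cone $\sigma_Y$ consists of regular points.
So it meets some $\sigma_t$. By Theorem \ref{thm:chamber}(ii), we get
$\cT_Y=\cT(t)$.

(II) Let $\varphi:R'\to R$ be an isomorphism. The image of the cluster of
$t'$ is a chart $Y$ of $R$, and $\varphi$ extends to an isomorphism
$\cT(t')\to\cT_Y$. By (I), $\cT_Y=\cT(t)$ for some $t$. We conclude by
Lemma \ref{lem:recognition}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
In type (i), we can take an acyclic seed as the initial seed. The
assumptions of Theorem \ref{thm:reduction} then hold by Lemma
\ref{lem:acyclicDT} and Proposition \ref{prop:acyclic}. In type (ii), every
non-empty open subset of $\R^n$ meets some $\sigma_t$.
\end{proof}

\subsection{Consequences}

Combining Theorem \ref{thm:main} with Lemma \ref{lem:converse}, we obtain
the answer to the problem stated in the introduction.

\begin{Cor}[Isomorphism problem]
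Let $t_0$ be of type (i) or (ii), and let $t'$ be any quantum seed. The
following conditions are equivalent.
\begin{enumerate}[(1)]
\item The $K$-algebras $\cA(t')$ and $\cA(t_0)$ are isomorphic.
\item The $K$-algebras $\cU(t')$ and $\cU(t_0)$ are isomorphic.
\item There is a monomial isomorphism from $t'$ to a seed mutation
equivalent to $t_0$.
\end{enumerate}
The automorphisms of $\cA(t_0)$, and those of $\cU(t_0)$, are exactly the
maps induced by the monomial isomorphisms from $t_0$ to the seeds of its
mutation class.
\end{Cor}

In particular, the algebra determines the mutation class of the principal
part of the exchange matrix, up to renumbering.

\begin{Eg}[Rank two]
Let $m=n=2$, with off-diagonal entries $-b$ and $c$, where $b,c>0$ and
$bc\geq4$. The clusters are the pairs $(X_j,X_{j+1})$, $j\in\Z$, and they
all satisfy the same quasi-commutation relation. So every automorphism
sends $(X_1,X_2)$ to $(\zeta X_j,\xi X_{j+1})$, where $\zeta^b=\xi^c=1$,
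and where $j$ is odd unless $b=c$. All these maps occur. The reflections
which appear in the commutative case \cite{BD15} reverse the form
$\Lambda$, so they have no $K$-linear analogues.
\end{Eg}

\begin{Eg}[Skein algebras]
Consider a triangulable surface with all marked points on the boundary.
Muller showed that its skein algebra, localized at the boundary arcs, lies
between the quantum cluster algebra and the upper one \cite{Mul16}. After
extension of scalars to $K$, it is an algebra of a seed of type (ii). So
each of its automorphisms sends triangulations to triangulations, up to
scalars and Laurent monomials in the boundary arcs.
\end{Eg}

\begin{Cor}[Triangular bases]\label{cor:basis}
Let $t_0$ be of type (i) or (ii), and assume that its quantum cluster
algebra has a common triangular basis in the sense of \cite{Qin17}. Then
every automorphism of $\cA(t_0)$ permutes the elements of this basis up to
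scalars.
\end{Cor}
\begin{proof}
The automorphism is the composition of a dilation and of a monomial
isomorphism with $\chi=1$ from $t_0$ to some seed $t$. The basis elements
are pointed with $y$-exponents in $\N^n$, so the dilation rescales them.
The second map sends each of them to a similar pointed element for the
similar seed $t$, in the sense of \cite[Section 4]{Qin17}. By
\cite[Section 6]{Qin17}, it thus sends the triangular basis with respect to
$t_0$ to the one with respect to $t$. Both are the common triangular basis.
\end{proof}

The last result needs no assumption on the chambers.

\begin{Cor}[Rigidity]\label{cor:rigid}
Let $R$ be an algebra of any injective-reachable seed $t_0$.
\begin{enumerate}[(i)]
\item An automorphism $\varphi$ of $R$ is determined, up to a dilation, by
the degrees of $\varphi(X_1),\dots,\varphi(X_m)$. In particular, the
dilations preserving $R$ have countable index in $\Aut R$.
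\item Every locally nilpotent $K$-derivation of $R$ is zero.
\end{enumerate}
\end{Cor}
\begin{proof}
(i) Suppose that $\varphi$ and $\psi$ give the same degrees. By Theorem
\ref{thm:chamber}(i), we have $\varphi(X_i)\in K^\times\psi(X_i)$ for all
$i$. So $\psi^{-1}\varphi$ is a dilation, by Lemma \ref{lem:recognition}.

(ii) Let $\delta$ be such a derivation. For $c\in K$, the map
$\exp(c\delta)$ is an automorphism, and $\exp(c\delta)(X_i)$ is a
polynomial in $c$. So its support, and hence its degree, is the same for
all but finitely many $c$. By (i), $\exp(c\delta)$ is a dilation for some
$c\neq0$. As it is locally unipotent, it fixes every $X_i$. Hence it is the
identity, and $\delta=0$.
\end{proof}

\end{document}
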